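\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}{\bf Lemma}[section]

\newcommand{\RR}{\mathbb R}
\newcommand{\tor}{\mathbb T}
\newcommand{\uu}{{\bf u}}
\newcommand{\xx}{{\bf x}}
\newcommand{\dt}{\partial_t}
\newcommand{\dx}{\partial_x}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{{\mathcal A}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Lip}{Lip}

\title{Global Existence of Infinite Energy Euler Flows with Arbitrary Transverse Strain and Swirl}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Abstract}

We study solutions of the incompressible Euler equations on $\tor\times\RR^{n-1}$ whose transverse velocity is linear in the unbounded variables. Saxton and T\i\u{g}lay proved global existence for $n\geq3$ when the matrix of this linear map is a multiple of the identity. We remove that restriction. In every dimension, every admissible initial matrix with Lipschitz derivative gives rise to a global solution of the same form, for a suitable quadratic pressure. We find the optimal H\"older exponent, in terms of an eigenvalue multiplicity, and the optimal growth in time. For isotropic pressure, where solutions are unique, we determine which invariant linear classes of matrices give global existence.

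\section{Introduction}

Whether a perfect fluid stays smooth for all time can sometimes be decided within a family of exact solutions. A classical family, going back to Lin \cite{L}, consists of the stagnation-point flows
\[
\uu(x,\xx',t)=\big(u(x,t),\,A(x,t)\xx'\big),\qquad \xx'\in\RR^{n-1}.
\]
The symmetric part of the matrix $A$ is the transverse strain, and its skew part is the swirl. These flows have infinite energy. Stuart \cite{S} and Childress, Ierley, Spiegel and Young \cite{CISY} showed that they can become singular in finite time. Constantin \cite{Con} proved blow up for a related class with two periodic directions.

Saxton and T\i\u{g}lay \cite{ST} took $x$ to be periodic and $A=-\dx u\,I/(n-1)$. Their main theorem states that the solution is global if $n=3$ and $u_0\in W^{2,\infty}$, or if $n>3$ and $u_0\in W^{2,\frac{n-1}{n-3}}$. This scalar case is an instance of the generalized Proudman--Johnson equation, for which further criteria are due to Okamoto \cite{O}, Sarria and Saxton \cite{SS1,SS2} and Kogelbauer \cite{K}. In particular, \cite{SS2} treats data for which $u_0'$ departs from its maximum like $|x-x_*|^q$, and the dividing value there is $q=2/(n-1)$. For $n=3$, Hou and Li \cite{HL} proved global existence in the presence of an axisymmetric swirl. All of these results concern axisymmetric matrices, and we know of no global existence theorem for a general $A$.

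Here we prove such a theorem. Every datum with $A_0\in W^{2,\infty}(\tor)$ has a global solution of stagnation-point form, in every dimension $n\geq2$, with no condition on size, sign or symmetry. More precisely, we attach to $A_0$ an index $j\in\{0,\dots,n-1\}$. H\"older regularity of order $2/j$ suffices if $j\geq1$, Lipschitz regularity suffices if $j=0$, and none of these exponents can be lowered. Scalar data have $j=n-1$, so the result of \cite{ST} is included. The exponent in that case agrees with \cite{SS2}, and our contribution lies in the non-scalar data.

The role of the pressure should be made clear at the outset. The pressure of a stagnation-point flow is quadratic in $\xx'$, and incompressibility places only one condition on its Hessian $P(t)$. For $n\geq3$ the initial velocity therefore does not determine the solution. The ansatz of \cite{ST} makes $P$ isotropic, while our global solutions generally have an anisotropic $P$, which is part of the construction. No external force is used. We show that anisotropy is unavoidable: there are smooth data for which every global solution has less symmetry than the data. We also find how far the theorem of \cite{ST} extends when $P$ is required to be isotropic.

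Our starting point is the linearization of the equations along characteristics. In the scalar case this is the method of \cite{Con} and \cite{SS1}. Chupakhin \cite{Ch} used a similar linearization for flows with an isotropic quadratic pressure. The new step is to reduce the matrix problem to the choice of an increasing curve of symmetric matrices, and to find a curve which never meets the singular set.

Section \ref{derivation} derives the equations, and Section \ref{local} solves them in Lagrangian variables. The main result, Theorem \ref{main}, is proved in Section \ref{global}. Section \ref{sharp} shows that it is optimal, and Section \ref{iso} is concerned with isotropic pressure.

\section{The {\em n}-Dimensional Matrix Equation}
\label{derivation}

Let $m=n-1\geq1$ and $\tor=\RR/\mathbb Z$. We consider
\[
\dt\uu+\uu\cdot\nabla\uu+\nabla p=0,\qquad\nabla\cdot\uu=0,
\]
for $(x,\xx')\in\tor\times\RR^m$, with $\uu=(u(x,t),A(x,t)\xx')$ and $A$ a real $m\times m$ matrix. The first momentum equation shows that $\dx p$ does not depend on $\xx'$. The others then show that $\dt A+u\dx A+A^2$ is symmetric and independent of $x$. Hence the pressure must have the form
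\[
p=p_0(x,t)+\tfrac12\,\xx'\cdot P(t)\xx',\qquad P=P^T,
\]
where $\dx p_0=-\dt u-u\dx u$. The function $p_0$ is periodic exactly when the mean of $u$ is conserved. The Euler equations are thus equivalent to
\begin{equation}\label{sys}
\dt A+u\dx A+A^2+P(t)=0,\qquad \dx u=-\tr A,\qquad \frac{d}{dt}\int_\tor u\,dx=0.
\end{equation}
We call the pressure {\em isotropic} if $P$ is a multiple of $I$. The choice $A=-\dx u\,I/m$, $P=f(t)I/m$ gives the equation
\[
\dt\dx u+u\dx^2u-\tfrac1m(\dx u)^2=f(t)
\]
of \cite{ST}.

A {\em datum} is a continuous $A_0$ with $\int_\tor\tr A_0\,dx=0$, together with a function $u_0$ such that $u_0'=-\tr A_0$. A {\em solution} on $[0,T)$ consists of $u\in C^1(\tor\times[0,T))$ and continuous $A$ and $P=P^T$ which take the initial values $u_0,A_0$ and satisfy (\ref{sys}). The first equation is understood along the flow
\[
\dot\ga(\alpha,t)=u(\ga(\alpha,t),t),\qquad\ga(\alpha,0)=\alpha,
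\]
that is, as $\dt(A\circ\ga)+(A\circ\ga)^2+P=0$. Since $(\alpha,t)\mapsto(\ga,t)$ is a $C^1$ diffeomorphism, this agrees with the distributional formulation. If $A$ is $C^1$, then $\uu$ is a classical solution of the Euler equations.

We write $\Lip^q$ for $C^{0,q}(\tor)$ if $0<q\leq1$, and for $C^{1,q-1}(\tor)$ if $1<q\leq2$. Thus $\Lip^1=W^{1,\infty}$ and $\Lip^2=W^{2,\infty}$. Matrix norms are operator norms, and inequalities between symmetric matrices are in the sense of quadratic forms. The letters $c$ and $C$ denote positive constants independent of $x$ and $t$.

\section{Lagrangian Representation and Local Existence}
\label{local}

Given a continuous symmetric $P(t)$, let $F(\alpha,t)$ solve the linear problem
\begin{equation}\label{F}
\ddot F=-PF,\qquad F(\alpha,0)=I,\qquad\dot F(\alpha,0)=A_0(\alpha).
\end{equation}

\begin{lemma}\label{lag}
There is a solution on $[0,T)$ with pressure Hessian $P$ if and only if
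\begin{equation}\label{con}
\det F>0\quad\mbox{and}\quad\int_\tor\frac{d\alpha}{\det F(\alpha,t)}=1\qquad\mbox{for }0\leq t<T.
\end{equation}
The solution is then uniquely determined by $P$ and the datum, and
\begin{equation}\label{rep}
A\circ\ga=\dot FF^{-1},\qquad\partial_\alpha\ga=1/\det F.
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
Given a solution, define $F$ by $\dot F=(A\circ\ga)F$ and $F(\alpha,0)=I$. Then (\ref{F}) follows from (\ref{sys}). Liouville's formula and $\dx u=-\tr A$ give $\partial_\alpha\ga\,\det F=1$, and integration over a period gives (\ref{con}).

Conversely, assume (\ref{con}) and put $\Gamma(\alpha,t)=\int_0^\alpha(\det F)^{-1}$. Define $\ga=g(t)+\Gamma$, where
\begin{equation}\label{g}
g(0)=0,\qquad\dot g=\int_\tor u_0\,dx-\int_0^1\dot\Gamma\,\partial_\alpha\Gamma\,d\alpha.
\end{equation}
Then $\ga(\cdot,t)$ is a $C^1$ diffeomorphism of $\tor$, and $\dot\ga$ is periodic in $\alpha$ and $C^1$ in $(\alpha,t)$. Set $u=\dot\ga\circ\ga^{-1}$ and define $A$ by (\ref{rep}). The first equation of (\ref{sys}) follows from (\ref{F}), and the second from $\dx u\circ\ga=\dt\log\partial_\alpha\ga=-\tr(\dot FF^{-1})$. Equation (\ref{g}) says precisely that $\int_\tor u=\int_\tor u_0$. This gives the third equation and $u(\cdot,0)=u_0$. Any solution must satisfy (\ref{rep}) and (\ref{g}), which proves uniqueness.
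\qed
\medskip

By (\ref{rep}), $A\circ\ga$ and $\partial_\alpha\ga$ are smooth functions of $A_0(\alpha)$ at each time. Hence $A(\cdot,t)$ retains any $\Lip^q$, $W^{1,p}$ or $C^k$ regularity of $A_0$. If $A_0$ and $P$ are smooth, so is the solution.

Next we apply reduction of order to (\ref{F}). Fix $\zeta\in\RR$, put $B=A_0-\zeta I$, and define
\[
K(H)=\int_\tor\frac{d\alpha}{\det(I+HB(\alpha))}.
\]
This is a smooth positive function on the open set of symmetric matrices $H$ for which $\det(I+HB(\alpha))>0$ for all $\alpha$. We call such $H$ {\em admissible}.

\begin{lemma}\label{curve}
{\em (i)} Given a solution, let $\ddot\Phi=-P\Phi$, $\Phi(0)=I$, $\dot\Phi(0)=\zeta I$, and suppose that $\Phi$ is invertible on $[0,T)$. Then $H(t)=\int_0^t(\Phi^T\Phi)^{-1}ds$ is admissible, $F=\Phi(I+HB)$, and
\begin{equation}\label{key}
K(H)^2\det\dot H=1.
\end{equation}
{\em (ii)} Conversely, let $H(t)$, $0\leq t<T$, be a smooth curve of admissible diagonal matrices which satisfies (\ref{key}), $\dot H>0$, and
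\[
H(0)=0,\qquad\dot H(0)=I,\qquad\ddot H(0)=-2\zeta I.
\]
Then there is a solution on $[0,T)$ with $P=-\ddot\Phi\Phi^{-1}$, where $\Phi=\dot H^{-1/2}$, and
\begin{equation}\label{AG}
A\circ\ga=-\tfrac12\ddot H\dot H^{-1}+G,\qquad G=\dot H^{1/2}B(I+HB)^{-1}\dot H^{1/2}.
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
Since $P$ is symmetric, $\Phi^T\dot\Phi-\dot\Phi^T\Phi$ is constant, and hence zero. So $\dot\Phi\Phi^{-1}$ is symmetric. The matrix $\Psi=\Phi H$ satisfies $\dot\Psi=\dot\Phi H+\Phi^{-T}$, and therefore
\[
\ddot\Psi=\ddot\Phi H+(\dot\Phi\Phi^{-1}-\Phi^{-T}\dot\Phi^T)\Phi^{-T}=-P\Psi.
\]
Also $\Psi(0)=0$ and $\dot\Psi(0)=I$. It follows that $F=\Phi+\Psi B=\Phi(I+HB)$. Condition (\ref{con}) now says that $H$ is admissible and $\det\Phi=K(H)$. Since $\det\dot H=(\det\Phi)^{-2}$, this is (\ref{key}).

In case (ii), $P$ is diagonal, $\Phi(0)=I$ and $\dot\Phi(0)=\zeta I$. The same calculation gives (\ref{con}), so Lemma \ref{lag} applies. Formula (\ref{AG}) follows from (\ref{rep}).
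\qed
\medskip

For isotropic pressure the problem can be solved completely. The scalar case of the following formula is due to Sarria and Saxton \cite{SS1}. Let $\theta_*\in(0,\infty]$ be the first positive $\theta$ for which $\cos\theta\,I+\sin\theta\,A_0(\alpha)$ is singular for some $\alpha$. For $0\leq\theta<\theta_*$ put
\[
L(\theta)=\int_\tor\frac{d\alpha}{\det(\cos\theta\,I+\sin\theta\,A_0(\alpha))}.
\]

\begin{theorem}\label{loc}
Every datum has a unique maximal solution with isotropic pressure. Its lifespan is
\[
T_*=\int_0^{\theta_*}L(\theta)^{2/m}d\theta.
\]
\end{theorem}

\noindent{\bf Proof.}
Suppose $P=\varpi(t)I$. Let $z=re^{i\theta}$ solve $\ddot z=-\varpi z$ with $z(0)=1$, $\dot z(0)=i$ and $\theta(0)=0$. Then $r^2\dot\theta=1$ and $F=r(\cos\theta\,I+\sin\theta\,A_0)$. Condition (\ref{con}) becomes $\theta<\theta_*$ and $r^m=L(\theta)$. Hence $\dot\theta=L(\theta)^{-2/m}$, which gives uniqueness and bounds the lifespan by $T_*$.

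Conversely, define $\theta$ and $r$ on $[0,T_*)$ by these equations. Since $L(0)=1$ and $L'(0)=-\int_\tor\tr A_0=0$, the function $z=re^{i\theta}$ has the required initial values. Since ${\rm Im}(\bar z\dot z)=1$, the function $\varpi=-\ddot z/z$ is real. Now apply Lemma \ref{lag}.
\qed

\section{Global Existence for $n\geq2$}
\label{global}

Define the greatest initial rate of transverse compression, $\mu$, and the {\em index}, $j$, by
\[
\mu=-\min_{x\in\tor,\ |\xi|=1}\xi\cdot A_0(x)\xi,\qquad j=\max_{x\in\tor}\ \dim\ker(A_0(x)+\mu I).
\]
We have $\mu\geq0$, because $\tr A_0$ has mean zero. If $A_0$ is symmetric, and in particular if $m=1$, then $j\geq1$. The index is zero when swirl prevents $-\mu$ from being an eigenvalue. Put
\[
q_0=1,\qquad q_j=2/j\quad(1\leq j\leq m),\qquad \ell=\max(j,1).
\]

\begin{theorem}\label{main}
Let $n\geq2$, and let the datum $A_0$ have index $j$.

{\em (i)} If $A_0\in\Lip^{q_j}$, then (\ref{sys}) has a solution on $[0,\infty)$, with $P$ smooth. In particular this holds for every datum $A_0\in W^{2,\infty}(\tor)$, and smooth data have global smooth solutions.

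{\em (ii)} Suppose that $A_0\in\Lip^{2/\ell}$. If $\ell=m$, this solution has isotropic pressure and $\sup_t\|A(t)\|_\infty<\infty$. If $\ell<m$, let $\Lambda$ be any positive nondecreasing function with
\begin{equation}\label{osg}
\int_0^\infty\Lambda(t)^{-\ell/(m-\ell)}dt<\infty.
\end{equation}
Then the solution can be chosen so that $\|A(t)\|_\infty\leq C\Lambda(t)$ for all $t\geq0$.
\end{theorem}

The data of \cite{ST} have index $m$. They also lie in $\Lip^{2/m}$, since $W^{1,\frac{m}{m-2}}\subset C^{0,2/m}$ for $m\geq2$. So the theorem contains the global existence and the uniform bound obtained there. For arbitrary data in $W^{2,\infty}$ and $n\geq3$, one can take $\Lambda=(1+t)^{n-2+\delta}$ with any $\delta>0$.
\medskip

\noindent{\bf Proof.}
We use Lemma \ref{curve}(ii) with $\zeta=1$. With $B=A_0-I$ and $\beta=\mu+1\geq1$, we have
\begin{equation}\label{num}
\xi\cdot B(x)\xi\geq-\beta|\xi|^2\qquad\mbox{for all }x,\xi.
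\end{equation}
After a rotation of $\xx'$, specified below, we look for a curve
\[
H(t)=\diag\big(h(t)I_\ell,\ k(t)I_{m-\ell}\big).
\]
We prescribe $k$ and let (\ref{key}) determine $h$.

\medskip\noindent{\bf\em The choice of $k$.}
If $\ell=m$ there is no $k$, and we put $\lambda=1$. Otherwise, fix $\Lambda$ satisfying (\ref{osg}); for part (i), $\Lambda=e^t$ will do. Given $k_0>0$, we construct a smooth $k$ with $k(0)=0$, $\dot k(0)=1$, $\ddot k(0)=-2$ and
\begin{equation}\label{k}
k\leq k_0,\qquad\dot k>0,\qquad-C\dot k\leq\ddot k\leq0,\qquad 1\leq\lambda:=\dot k^{-(m-\ell)/\ell}\leq C\Lambda.
\end{equation}
Let $f=\Lambda^{-\ell/(m-\ell)}$, extended by $f(0)$ for $t<0$. Let $f_1$ be its convolution with a nonnegative mollifier supported in $[1,2]$, and put
\[
\rho(t)=\int_0^\infty e^{-s}f_1(t-s)\,ds.
\]
Then $\rho$ is smooth, constant for $t\leq1$, and integrable on $[0,\infty)$. Moreover $\rho\geq f_1\geq f$ and $-\rho\leq\dot\rho=f_1-\rho\leq0$, so that $\rho\geq\rho(0)e^{-t}$ for $t\geq0$. For sufficiently small $\delta>0$, the formula
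\[
\dot k=\delta\,\frac{\rho(t)}{\rho(0)}+(1-\delta)\exp\Big(-\frac{2t}{1-\delta}-\frac{t^2}{\delta}\Big)
\]
gives all the stated properties.

Now let $h$ solve
\begin{equation}\label{h}
\dot h=\lambda\,K(H)^{-2/\ell},\qquad h(0)=0,
\end{equation}
which is (\ref{key}). Then $\dot h>0$ and $\dot h(0)=1$. At $t=0$ we have $\frac d{dt}K(H)=-\int_\tor\tr B=m$. Differentiating (\ref{key}) therefore gives
\[
2m+\ell\,\ddot h(0)-2(m-\ell)=0,
\]
and so $\ddot h(0)=-2$. To prove (i), it remains to show that on bounded time intervals $H$ stays in a compact set of admissible matrices. We write $D(x,H)=\det(I+HB(x))$.

\medskip\noindent{\bf\em The case $j\geq1$.}
Choose $x_*$ such that $\ker(B(x_*)+\beta I)$ has dimension $j$, and rotate so that this kernel is spanned by $e_1,\dots,e_j$. Take $k_0=1/(2\beta)$ and put $\eps=1-\beta h$.

Suppose that $0<\eps\leq1$ and $0\leq k\leq k_0$. By (\ref{num}), the symmetric part of
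\[
N=I+H^{1/2}BH^{1/2}
\]
is at least $R=I-\beta H>0$. Hence $D=\det N>0$, and $H$ is admissible. We claim that
\begin{equation}\label{D}
D(x,H)\leq C\big(\eps+|x-x_*|^{2/j}\big)^j.
\end{equation}
For $i\leq j$, the $i$th column of $I+HB(x_*)$ is $\eps e_i$. If $j\geq2$, the same column of $I+HB(x)$ is $O(\eps+|x-x_*|^{2/j})$. The other columns are bounded, so Hadamard's inequality gives (\ref{D}). If $j=1$, consider $D$ at $h=1/\beta$. As a function of $x$ it is nonnegative, vanishes at $x_*$, and is bounded in $C^{1,1}$ uniformly in $k$. It is therefore at most $C|x-x_*|^2$. Since $D$ is Lipschitz in $h$, (\ref{D}) follows again.

Integrating $1/D$ over $|x-x_*|\leq\eps^{j/2}/2$ gives $K\geq c\,\eps^{-j/2}$. By (\ref{h}),
\begin{equation}\label{hdot}
\dot h\leq C\lambda\eps.
\end{equation}
Hence $\eps(t)\geq\exp(-C\int_0^t\lambda\,ds)>0$, and the solution is global.

\medskip\noindent{\bf\em The case $j=0$.}
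Here $m\geq2$ and $\ell=1$. Rotate so that $e_1\cdot B(x)e_1=-\beta$ for some $x$, and write
\[
B=\begin{pmatrix}b&v^T\\w&B'\end{pmatrix}.
\]
For small $k$, taking a Schur complement gives
\[
D=\det(I+kB')\,\big(1+h\,a(x,k)\big),\qquad a(x,k)=b-k\,v\cdot(I+kB')^{-1}w.
\]
Let $Z=\{x:b(x)=-\beta\}$, which is the set of minimum points of $a(\cdot,0)$. At a point of $Z$, (\ref{num}) shows that $e_1$ is a null vector of the nonnegative matrix $B+B^T+2\beta I$. Hence $v=-w$ there. Moreover $w\neq0$, since otherwise $Be_1=-\beta e_1$, contrary to $j=0$. Thus
\[
\partial_ka(x,0)=|w(x)|^2>0\qquad\mbox{for }x\in Z.
\]
Put $\nu(k)=-\min_xa(x,k)$. By compactness there are a neighborhood $U$ of $Z$ and constants $c_0,k_0>0$ such that, for $0\leq k\leq k_0$,
\[
\partial_ka\geq c_0\ \mbox{ on }U,\qquad\nu(k)\geq\tfrac12,\qquad\tfrac12\leq\det(I+kB')\leq2,
\]
and every minimum point of $a(\cdot,k)$ lies in $U$. If $0\leq k_1<k_2\leq k_0$ and $x$ minimizes $a(\cdot,k_2)$, then
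\[
-\nu(k_2)\geq a(x,k_1)+c_0(k_2-k_1)\geq-\nu(k_1)+c_0(k_2-k_1).
\]
So the Lipschitz function $\nu$ decreases from $\nu(0)=\beta$, and $(1/\nu)'\geq c_1:=c_0/\beta^2$ almost everywhere. In other words, the singular value $h=1/\nu(k)$ recedes as $k$ increases.

In this case put $\eps=1/\nu(k)-h$, so that $1+ha=\nu\eps+h(a+\nu)$. Let $x_k$ minimize $a(\cdot,k)$. If $A_0\in\Lip^q$ with $q=1$ or $q=2$, then for $h\geq0$ and $\eps>0$ we obtain
\begin{equation}\label{D0}
c\,\eps\leq D(x,H)\leq C\big(\eps+|x-x_k|^q\big).
\end{equation}
Hence $H$ is admissible, and $K\to\infty$ as $\eps\to0$, uniformly in $k$. If $q=2$, then $K\geq c\,\eps^{-1/2}$ and (\ref{hdot}) holds.

By (\ref{h}), for almost every $t$,
\[
\dot\eps\geq c_1\dot k-\dot h=\dot k\,\big(c_1-K^{-2}\dot k^{-m}\big).
\]
Given $t_1>0$, choose $\eps_1>0$ so that $0<\eps\leq\eps_1$ implies $c_1K^2\dot k(t_1)^m\geq1$. Since $\dot k$ is nonincreasing, $\dot\eps\geq0$ at almost every time in $[0,t_1]$ at which $\eps\leq\eps_1$. Therefore $\eps\geq\min(\eps(0),\eps_1)$ up to time $t_1$, and the solution is global. This proves (i). If $q=2$ we can take $\eps_1=c\,\dot k(t_1)^m$, which gives
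\begin{equation}\label{epslow}
\eps(t)\geq c\,\dot k(t)^m.
\end{equation}

\medskip\noindent{\bf\em The bound on $A$.}
It suffices to consider $t\geq1$, where $H\geq cI$. We first show that the matrix $G$ in (\ref{AG}) satisfies $\|G\|\leq C\lambda$.

If $j\geq1$, then
\[
H^{1/2}B(I+HB)^{-1}H^{1/2}=I-N^{-1}.
\]
The symmetric part of $R^{-1/2}NR^{-1/2}$ is at least $I$, so $\|R^{1/2}N^{-1}R^{1/2}\|\leq1$. The matrices $H$, $\dot H$ and $R$ are diagonal, and $R\leq I$. Hence, by (\ref{hdot}) and $\dot k\leq1\leq\lambda$,
\[
\|G\|\leq2\|\dot HH^{-1}R^{-1}\|\leq C\lambda.
\]
If $j=0$, Cramer's rule and (\ref{D0}) give $\|(I+HB)^{-1}\|\leq C/\eps$. By (\ref{hdot}) and (\ref{epslow}),
\[
\|G\|\leq C(\dot h+\dot k)/\eps\leq C(\lambda+\dot k^{1-m})=2C\lambda.
\]

Finally, $\tr A$ has mean zero at each time. So (\ref{AG}) gives
\[
\big|\ell\,\ddot h/\dot h+(m-\ell)\,\ddot k/\dot k\big|\leq C\lambda.
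\]
Since $\ddot k/\dot k$ is bounded by (\ref{k}), it follows that $\|\ddot H\dot H^{-1}\|\leq C\lambda$. Thus $\|A(t)\|_\infty\leq C\lambda(t)$. When $\ell<m$ this is at most $C\Lambda(t)$. When $\ell=m$ we have $\lambda=1$, and $H$ and $P$ are multiples of $I$. This proves (ii).
\qed

\section{Optimality}
\label{sharp}

The next theorem applies to all solutions of (\ref{sys}), whatever their pressure. In part (iii) we replace $\tor$ by $\tor^d$. Then $u$ takes values in $\RR^d$, and the Euler equations imply
\[
\dt A+u\cdot\nabla A+A^2+P(t)=0,\qquad\nabla\cdot u=-\tr A.
\]

\begin{theorem}\label{opt}
{\em (i)} Let $0\leq j\leq m$, with $j=1$ if $m=1$, and let $0<q<q_j$. There is a datum in $\Lip^q$ of index $j$ whose solutions have uniformly bounded lifespans.

{\em (ii)} Let $1\leq j<m$. There is a datum in $\Lip^{2/j}$ of index $j$, smooth if $j=1$, such that every global solution satisfies
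\[
\int_0^\infty\|A(t)\|_\infty^{-j/(m-j)}dt<\infty.
\]
Moreover, no global solution is invariant under all the isometries which preserve this initial velocity.

{\em (iii)} For every $d\geq2$ and $m\geq1$ there is a smooth datum on $\tor^d\times\RR^m$ whose solutions have uniformly bounded lifespans.
\end{theorem}

Part (ii) shows that (\ref{osg}) cannot be weakened for $1\leq j<m$. We make no claim about the optimal growth when $j=0$. The second statement in (ii) shows that no rule which selects a unique pressure, and respects the symmetries of the equations, can make all smooth data global when $n\geq3$. For $d=2$ and $m=1$, part (iii) is the blow up found in \cite{Con}.
\medskip

\noindent{\bf Proof.}
All the data below vanish at $x=0$. We use Lemma \ref{curve}(i) with $\zeta=0$. Then $\Phi=F(0,\cdot)$, which is invertible. So any solution on $[0,T)$ yields an admissible curve $H$ with $H(0)=0$ and $\dot H>0$ which satisfies (\ref{key}).

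\medskip\noindent{\bf\em The case $j\geq1$.}
The spaces $\Lip^q$ are nested, so it is enough to consider $1/j<q\leq2/j$. Put
\[
\kappa=2-\frac2{qj}\in(0,1].
\]
Choose a function $a$ on $\tor$, of mean zero and supported in $(0,1/m)$, which equals $-1+|x-x_0|^q$ near some point $x_0$, and is smooth and greater than $-1$ away from $x_0$. Let $\Pi_i$ be the orthogonal projection onto the span of $e_i,\dots,e_{i+j-1}$, with indices taken modulo $m$. Set
\[
A_0(x)=\sum_{i=1}^ma(x-i/m)\,\Pi_i.
\]
The terms have disjoint supports. This datum lies in $\Lip^q$, has $\mu=1$, and has index $j$.

Let $H_i$ be the $j\times j$ principal submatrix of $H$ corresponding to $\Pi_i$. On the arc $[i/m,(i+1)/m]$,
\[
\det(I+HA_0(x))=\det\big(I+a(x-i/m)H_i\big).
\]
Taking $x=x_0+i/m$ shows that $\det(I-H_i)$ never vanishes. By continuity $0\leq H_i<I$, and so
\begin{equation}\label{trH}
\int_0^T\tr\dot H\,dt\leq m.
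\end{equation}
For $0\leq\tau<1$ we have
\[
1+\tau a\geq\max\big(1-\tau,\ \min(1,1+a)\big)\geq c\,\big(1-\tau+|x-x_0|^q\big),
\]
and therefore
\begin{equation}\label{tau}
\int_\tor(1+\tau a)^{-j}dx\leq C(1-\tau)^{1/q-j}=C(1-\tau)^{-\kappa j/2}.
\end{equation}
Factor $\det(I+aH_i)$ using the $j$ eigenvalues of $H_i$, and apply H\"older's inequality with (\ref{tau}). Summing over the arcs gives
\begin{equation}\label{Kup}
K(H)^2\leq C\max_i\,\det(I-H_i)^{-\kappa}.
\end{equation}

Put $g_i=\tr[(I-H_i)^{-\kappa}\dot H_i]>0$. A product of two positive definite matrices has positive eigenvalues, so $\det[(I-H_i)^{-\kappa}\dot H_i]\leq g_i^j$. By Fischer's inequality, $\det\dot H\leq\det\dot H_i\,(\tr\dot H)^{m-j}$. Combining these with (\ref{key}) and (\ref{Kup}) yields
\begin{equation}\label{mainineq}
1\leq C\Big(\sum_ig_i\Big)^j(\tr\dot H)^{m-j}.
\end{equation}

If $q<2/j$, then $\kappa<1$ and
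\[
g_i=-\frac1{1-\kappa}\,\frac d{dt}\tr(I-H_i)^{1-\kappa},\qquad\int_0^Tg_i\,dt\leq\frac j{1-\kappa}.
\]
By (\ref{mainineq}), $\sum_ig_i+\tr\dot H\geq c$. Integrating and using (\ref{trH}) bounds $T$ independently of the solution. This proves (i) for $j\geq1$.

If $q=2/j$ and $j<m$, then $\kappa=1$. Since $\det(I-H_i)=\det F(x_0+i/m,t)/\det F(0,t)$, formula (\ref{rep}) gives
\[
g_i=-\frac d{dt}\log\det(I-H_i)\leq2m\|A(t)\|_\infty.
\]
Hence $\|A(t)\|_\infty^{-j/(m-j)}\leq C\tr\dot H$ by (\ref{mainineq}). Together with (\ref{trH}), this proves the first claim in (ii).

For the second claim, note that $u_0$ has period $1/m$. The initial velocity is invariant under the reflection of each coordinate of $\xx'$. It is also invariant under the translation $x\mapsto x+1/m$ combined with the cyclic permutation $e_i\mapsto e_{i+1}$. If a solution has these symmetries, then $P$ commutes with the reflections and with the permutation, and so is a multiple of $I$. Thus $H=hI$ with $h<1$. By (\ref{key}) and (\ref{Kup}), $1\leq C(1-h)^{-j}\dot h^m$, whence
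\[
T\leq C\int_0^1(1-h)^{-j/m}dh<\infty.
\]

\medskip\noindent{\bf\em The case $j=0$.}
Let $m\geq2$ and $0<q<1$. Now choose $a$ of mean zero, supported in $(0,1/(m+1))$, equal to $\pm(1-|x-x_\pm|^q)$ near two points $x_\pm$, and smooth with $|a|<1$ away from those points. Set
\[
A_0(x)=\sum_{i=0}^ma\Big(x-\frac i{m+1}\Big)N_i,\qquad N_0=4e_1e_2^T,\quad N_i=e_ie_i^T\ \ (i\geq1).
\]
Then $\mu=2$, while every eigenvalue of $A_0(x)$ lies in $[-1,1]$. So the index is zero. Each $N_i$ has rank one, and hence $\det(I+aHN_i)=1+a\tr(HN_i)$. Admissibility forces $|\tr(HN_i)|<1$ for every $i$. This gives (\ref{trH}), and also
\[
K(H)\leq(m+1)\int_\tor\frac{dx}{1-|a|}<\infty.
\]
By (\ref{key}), $\tr\dot H\geq c$. So $T$ is bounded, and (i) is proved.

\medskip\noindent{\bf\em Several periodic directions.}
On $\tor^d$ we have $\det\nabla_\alpha\ga\,\det F=1$. Hence (\ref{con}) and Lemma \ref{curve}(i) hold as before, with integrals over $\tor^d$. Repeat the first construction with $j=1$ and $q=2$, taking $a$ supported in the slab $0<x_1<1/m$ and translating in $x_1$. Let $u_0=-\nabla\Delta^{-1}\tr A_0$. For $d\geq2$,
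\[
\int_{\tor^d}\frac{dx}{1-\tau+|x-x_0|^2}\leq(1-\tau)^{-1/4}\int_{\tor^d}\frac{dx}{|x-x_0|^{3/2}}\leq C(1-\tau)^{-1/4}.
\]
So (\ref{Kup}) and (\ref{mainineq}) hold with $\kappa=1/2$, and $T$ is bounded as before.
\qed

\section{Global Existence with Isotropic Pressure}
\label{iso}

We return to the pressure of \cite{ST}, for which Theorem \ref{loc} provides a unique solution. Let $\cA$ be a linear space of real $m\times m$ matrices which contains $I$ and is closed under squaring. By polarization $\cA$ is closed under $(M,M')\mapsto MM'+M'M$, so it contains every real polynomial in each of its elements. For isotropic pressure, (\ref{rep}) and the Cayley--Hamilton theorem show that $A(\ga(\alpha,t),t)$ is a polynomial in $A_0(\alpha)$. Hence the condition $A\in\cA$ is preserved in time.

\begin{theorem}\label{class}
Let $n\geq3$, and consider solutions with isotropic pressure.

{\em (i)} If $\cA$ contains no idempotent other than $0$ and $I$, then the solution is global for every $\cA$-valued datum in $\Lip^{2/(n-1)}$.

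{\em (ii)} If $\cA$ contains any other idempotent, then every smooth scalar datum is a $C^\infty$ limit of $\cA$-valued data whose solutions have finite lifespan.
\end{theorem}

\noindent{\bf Proof.}
(i) Let $M\in\cA$. If the minimal polynomial of $M$ had two coprime nonconstant real factors, some real polynomial in $M$ would be a nontrivial idempotent. So the spectrum of $M$ is $\{\sigma\pm i\omega\}$ with $\omega\geq0$, and
\[
\sigma=\frac1m\tr M,\qquad\omega^2=\sigma^2-\frac1m\tr M^2.
\]
Thus $\omega^2$ is a nonnegative quadratic form on $\cA$, and $\omega$ is a seminorm. It follows that the eigenvalue $z(x)=\sigma+i\omega$ of $A_0(x)$ belongs to $\Lip^{2/m}$. For $\theta<\theta_*$,
\[
\det(\cos\theta\,I+\sin\theta\,A_0(x))=|\cos\theta+z(x)\sin\theta|^m.
\]
If $\theta_*=\infty$, then $L$ is positive and periodic, and $T_*=\infty$ by Theorem \ref{loc}. Otherwise the right side vanishes at some point $(x_*,\theta_*)$. It is therefore at most $C(\theta_*-\theta+|x-x_*|^{2/m})^m$. As in the proof of Theorem \ref{main}, this gives $L^{2/m}\geq c/(\theta_*-\theta)$ for $\theta$ near $\theta_*$. Again $T_*=\infty$.

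(ii) Let $\Pi\in\cA$ be a nontrivial idempotent, of rank $r$. Replacing $\Pi$ by $I-\Pi$ if necessary, we may assume that $1\leq r\leq m/2$. Morse functions of mean zero are dense among smooth functions of mean zero. So it suffices to treat
\[
A_0=\sigma(x)I-\delta\Big(\Pi-\frac rmI\Big),
\]
where $\sigma$ is such a Morse function and $\delta>0$ is arbitrary. The lower eigenvalue $\sigma-\delta(1-r/m)$ has multiplicity $r$, and the other eigenvalue exceeds it by $\delta$. The angle $\theta_*\in(0,\pi)$ is determined by $\cot\theta_*=\delta(1-r/m)-\min\sigma$. For $\theta$ near $\theta_*$,
\[
L(\theta)\leq C\int_\tor\big(\theta_*-\theta+\sigma(x)-\min\sigma\big)^{-r}dx\leq C(\theta_*-\theta)^{1/2-r}.
\]
Since $(2r-1)/m<1$, Theorem \ref{loc} gives $T_*<\infty$.
\qed
\medskip

The space $\cA=\RR I$ is the setting of \cite{ST}. For odd $n$ one can take $\cA=\{\sigma I+\omega J\}$, where $J$ is orthogonal and $J^2=-I$. This gives global swirling flows in every odd dimension; the case $n=3$ is the inviscid result of \cite{HL}. In any dimension one can take the upper triangular matrices whose diagonal entries are all equal, which allows transverse shear. On the other hand, part (ii) shows that an arbitrarily small difference between the transverse strain rates can destroy global existence when the pressure is isotropic. Theorem \ref{main} shows that the same data have global solutions once the pressure is allowed to be anisotropic.

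\end{document}
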